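# A short proof of the semicircle law for the density of states of two-dimensional random band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disertori and Lager proved that the averaged density of states of a two-dimensional Gaussian band matrix of large band width $W$ is smooth in the bulk and within $W^{-2+o(1)}$ of the semicircle law, uniformly in the volume. We give a short self-contained proof. We expand one determinant in principal minors, bound the terms by Hadamard's inequality, and obtain their spatial decay from the Schwarz lemma. The proof also improves the error to $W^{-4}(\ln W)^{O(1)}$, for the density and for each of its derivatives.

## 1. Introduction

Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$, let $\Delta$ be its discrete Laplacian, and put $J=(1-W^2\Delta)^{-1}$. This matrix has positive entries and $J\mathbf 1=\mathbf 1$. Let $H$ be the centred Hermitian Gaussian matrix with
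$$\mathbb E\,H_{jk}H_{k'j'}=\delta_{jj'}\delta_{kk'}J_{jk}.$$
Write $\bar\rho_\Lambda$ for the density of its expected empirical eigenvalue distribution, and $\rho_{SC}(E)=\frac1{2\pi}\sqrt{4-E^2}$ for $|E|\le2$.

### Previous results

The best previous result for this model that I know of is the following.

**Theorem A** (Disertori–Lager [DL, Theorem 1.1]). *Fix $\alpha\in(0,1)$ and $\eta>0$. For $W\ge W_0(\alpha)$, $\eta<|E|\le1.8$ and $n\ge0$, uniformly in $\Lambda$,*
$$|\bar\rho_\Lambda(E)-\rho_{SC}(E)|\le W^{-2}e^{K(\ln W)^\alpha},$$
$$|\partial_E^n(\bar\rho_\Lambda-\rho_{SC})(E)|\le C_nW^{-1}(\ln W)^{n(\alpha+1)}e^{K(\ln W)^\alpha}.$$

Two points about this statement need comment.

* In the arXiv text of [DL], the second bound is printed with $\bar\rho_\Lambda$ in place of $\bar\rho_\Lambda-\rho_{SC}$. The subtraction is necessary. Without it, the case $n=0$ contradicts the first bound, and Theorem 1 below shows that every other case fails too.
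* The volumes treated in [DL] are unions of squares of area $W^2(\ln W)^\alpha$. Some lower bound on $L$ is necessary, since for fixed $L$ and $W\to\infty$ the matrix $H$ becomes a GUE matrix of fixed size.

The proof in [DL] extends the supersymmetric cluster expansion of Disertori, Pinson and Spencer [DPS] from three dimensions to two. I know of no other proof.

In one dimension there is a transfer operator proof [SS], simplified in [DLS], and a recent approach to block models through localization and local laws [FZ]. In every dimension, [PSSS] gives an upper bound on the density. The two-dimensional local law of [DYYY] concerns volumes polynomial in $W$. None of these results gives Theorem A.

### The result

**Theorem 1.** *There are absolute constants $W_0,K,c>0$ such that, for $W\ge W_0$, $L\ge W\sqrt{\ln\ln W}$, $|E|\le1.8$ and all $n\ge0$,*
$$|\partial_E^n(\bar\rho_\Lambda-\rho_{SC})(E)|\le n!\,\Big(K^nW^{-4}(\ln W)^K+W^{2n-c\ln\ln W}\Big).\tag{1}$$
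*In particular, the left side is at most $C_nW^{-4}(\ln W)^K$, where $C_n$ depends only on $n$.*

This contains Theorem A. It improves both rates and includes $E=0$.

The bounds pass to infinite volume in the usual way. By Wick's formula, the moments of $\bar\rho_\Lambda$ converge as $L\to\infty$ and are dominated by those of a standard Gaussian, so the measures converge weakly. By Arzelà–Ascoli, the limit has a density on $[-1.8,1.8]$ satisfying (1). That density is therefore real analytic there.

### What is new in the proof

We write the averaged resolvent as a Gaussian integral of a determinant $\det(1+T)$. We expand the determinant in principal minors and group them by the set $S$ of blocks of sites that they meet. Two facts then finish the proof.

1. Each block of $S$ contributes a small factor, even if the covariance is slightly perturbed. Hadamard's inequality reduces this to an estimate at one site and a real Gaussian integral (Section 4).
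2. A term vanishes if the covariance disconnects part of $S$ from the origin. By the Schwarz lemma, it therefore decays exponentially in the length of a minimal spanning tree (Section 5).

These two steps replace the inductive cluster expansion of [DL], with its three-line links, repeated differentiation of the integrand, and factorial estimates. We also need no Grassmann variables, no Brascamp–Lieb inequality, no pointwise asymptotics of the lattice Green function, and no separate expansion for derivatives in $E$. Theorem A is proved at the end of Section 5. Section 6 only improves the exponent from $2$ to $4$.

Several ideas are borrowed, although we prove everything we use. The dual integral, the contour shift, the split into small and large fields, and the suppression of the second saddle point by the determinant come from [DPS]. Blocks slightly wider than $W$ come from [DL]. Deducing decay from analyticity goes back to Lebowitz and Penrose [LP] and, for trees, to Duneau, Iagolnitzer and Souillard [DIS]. Complex decoupling parameters are a familiar device in constructive field theory. The weighted estimate in Lemma 3 is of Agmon–Combes–Thomas type.

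**Conventions.** The letters $K,c$ denote positive absolute constants that may change from line to line, and $W$ is large. Vectors are identified with diagonal matrices. We write $A_X$ for the principal submatrix of $A$ on $X$. For a complex symmetric matrix, the entrywise real part is also the Hermitian part. Matrix inequalities are inequalities of quadratic forms. Distances in $\Lambda$ are graph distances.

## 2. The expansion

Let $g(z)=\mathbb E\,(z-H)^{-1}_{00}$ for $\operatorname{Im}z>0$. By translation invariance, this is the Stieltjes transform of $\bar\rho_\Lambda$. Put
$$m=\tfrac12\big(z-i\sqrt{4-z^2}\big),\qquad 1-m^2=\mu+i\nu\quad(\mu,\nu\in\mathbb R),$$
so that $m+1/m=z$. For $z=E\in(-2,2)$ we have $|m|=1$, $\operatorname{Im}m=-\pi\rho_{SC}(E)$ and $\mu=2-E^2/2$.

Fix a small convex open neighbourhood $\Omega\subset\mathbb C$ of $[-1.8,1.8]$, symmetric about the real axis, on which
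$$\mu\ge\tfrac14,\qquad \operatorname{Im}m\le-\tfrac14,\qquad|\operatorname{Re}z|\le1.85.$$
From now on $z\in\Omega$.

For $\phi=(a,b)\in\mathbb R^2$, let $h=-m(a-ib)-\frac12m^2(a^2+b^2)$ and
$$p=\frac{1-imb}{1-ma}\,e^h,\qquad q=m^2\Big(\frac{1-imb}{1-ma}-\frac1{(1-ma)^2}\Big)e^h .$$
Here $|1-ma|\ge c$. Both functions extend holomorphically near $0\in\mathbb C^2$, where
$$p=1+\tfrac13m^3(a^3+ib^3)+O(|\phi|^4),\qquad q=-m^3(a+ib)+O(|\phi|^2).\tag{2}$$

Call an invertible complex symmetric matrix $A$ *admissible* if $\operatorname{Re}A^{-1}>\max(0,-\operatorname{Re}m^2)$. Let $\langle\cdot\rangle_A$ denote integration over the real variables $\phi_j=(a_j,b_j)$ against the normalized complex Gaussian density
$$\det(2\pi A)^{-1}\exp\big(-\tfrac12a\cdot A^{-1}a-\tfrac12b\cdot A^{-1}b\big).$$
With $p,q$ now the diagonal matrices with entries $p(\phi_j),q(\phi_j)$, put
$$T=p-1+qA .$$
By admissibility, any principal minor of $T$ times a polynomial is absolutely integrable, and its integral is holomorphic in $(z,A)$. The main example of an admissible matrix is
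$$B=(J^{-1}-m^2)^{-1}=(\mu+i\nu-W^2\Delta)^{-1}.$$

Let $A$ be admissible and let $X$ be a subset of its index set. Since $\operatorname{Re}A=A^*(\operatorname{Re}A^{-1})A>0$, the matrix $A_X$ is invertible. For $f\in\mathbb C^X$, the vector $\psi=A(A_X^{-1}f\oplus0)$ satisfies
$$\psi|_X=f,\qquad\operatorname{supp}A^{-1}\psi\subset X,\qquad f^*A_X^{-1}f=\psi^*A^{-1}\psi.\tag{3}$$
Hence $A_X$ is admissible. Comparing Fourier transforms shows that the marginal of $\langle\cdot\rangle_A$ on $X$ is $\langle\cdot\rangle_{A_X}$.

**Lemma 2.**

(a) *If $\operatorname{Im}z>0$, then $g(z)-m=\langle a_0\det(1+T)\rangle_B$.*

(b) *If $A$ is admissible and $Y\ne\emptyset$, then $\langle\det T_Y\rangle_A=0$.*

*Proof.* For the moment, let $H$ have any positive definite variance profile $\Sigma$ with positive entries. Let $a,b$ be independent centred real Gaussian vectors with covariance $\Sigma$.

*Step 1: one determinant.* For every matrix $M$,
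$$\mathbb E\det(M-H)=\mathbb E\det(M-ib).\tag{4}$$
Indeed, the two sides are obtained from $\det M$ by applying the exponentials of
$$\tfrac12\sum_{j,k}\Sigma_{jk}\partial_{jk}\partial_{kj}\qquad\text{and}\qquad-\tfrac12\sum_{j,k}\Sigma_{jk}\partial_{jj}\partial_{kk},$$
where $\partial_{jk}=\partial/\partial M_{jk}$. These operators commute, and they agree on $\det M$ because the determinant is alternating.

*Step 2: a ratio.* Let $w,w'$ be complex vectors with all $\operatorname{Im}w_j>0$. Then
$$\det(w-H)^{-1}=\int e^{i\varphi^*(w-H)\varphi}\prod_j\frac{d^2\varphi_j}{i\pi}.$$
Put $x_j=|\varphi_j|^2$. The Gaussian variable $\varphi^*H\varphi$ has variance $x\cdot\Sigma x$, and its covariance with $H_{jk}$ is $\varphi_j\Sigma_{jk}\bar\varphi_k$. Completing the square, and then using (4) and a diagonal conjugation, gives
$$\begin{aligned}\mathbb E\,e^{-i\varphi^*H\varphi}\det(w'-H)&=e^{-x\cdot\Sigma x/2}\,\mathbb E\det(w'-H+i\varphi\Sigma\bar\varphi)\\&=\mathbb E\,e^{-ia\cdot x}\det(w'-ib+ix\Sigma).\end{aligned}$$
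Row $j$ of the last matrix is affine in $x_j$ and contains no other $x_k$. Integrating row by row against $e^{iw_jx_j}dx_j/i$ on $(0,\infty)$ yields
$$\mathbb E\,\frac{\det(w'-H)}{\det(w-H)}=\mathbb EF,\qquad F=\det\Big(\frac{w'-ib}{w-a}-\frac1{(w-a)^2}\,\Sigma\Big).$$
Note that $\partial_{a_k}F=-\partial_{w_k}F$. At $w'=w$ we therefore obtain, using Gaussian integration by parts for the second identity,
$$\mathbb EF=1,\qquad\mathbb E\,a_jF=\sum_k\Sigma_{jk}\,\mathbb E(w-H)^{-1}_{kk}.\tag{5}$$

*Step 3: the contour shift.* Take $w=w'=1/m+m\Sigma\mathbf 1$ and $A=(\Sigma^{-1}-m^2)^{-1}$. Assume that all $\operatorname{Im}w_j>0$ and that $A$ is admissible.

Translate both $a$ and $ib$ by $m\Sigma\mathbf 1$. No pole is crossed, because $\operatorname{Im}m<0$. The Gaussian weight acquires the factor $\prod_je^{-m(a_j-ib_j)}$, and $F$ becomes
$$\det\Big(\frac{1-imb}{1-ma}-\frac{m^2}{(1-ma)^2}\,\Sigma\Big).$$
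The density with covariance $\Sigma$ equals the density with covariance $A$ times $\det(\Sigma^{-1}A)\prod_je^{-m^2|\phi_j|^2/2}$. Since $\Sigma^{-1}A=1+m^2A$, these factors combine to $\det(p+qA)=\det(1+T)$. Thus
$$\langle\det(1+T)\rangle_A=1,\qquad\mathbb E\,a_jF=m(\Sigma\mathbf 1)_j+\langle a_j\det(1+T)\rangle_A.\tag{6}$$
For $\Sigma=J$ we have $w=z$ and $A=B$, so (5) and (6) prove (a).

Since $\operatorname{Im}(1/m)>0$, the assumptions of Step 3 also hold for all sufficiently small $\Sigma$. So the first identity in (6) holds whenever $A^{-1}+m^2$ lies in a certain nonempty open set of real symmetric matrices. The inverses of admissible matrices form a convex domain. By analytic continuation, the identity holds for every admissible $A$.

Applied to $A_Y$, it reads $\sum_{Y'\subset Y}\langle\det T_{Y'}\rangle_A=1$. The empty set contributes $1$, so (b) follows by induction on $|Y|$. ∎

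Put $R=\sqrt{\ln\ln W}$. Since $L\ge RW$, we can partition $\Lambda$ into rectangles, called *blocks*, whose sides lie between $\lceil RW\rceil$ and $2\lceil RW\rceil$. Let $\square_0$ be the block containing $0$. For a set $S$ of blocks, let $\bar S=S\cup\{\square_0\}$ and
$$D_S=\sum_Y\det T_Y,\qquad I_S(z,A)=\langle a_0D_S\rangle_A,$$
where the sum is over the sets $Y\subset\Lambda$ that meet every block of $S$ and no other block. Since $\det(1+T)=\sum_{Y\subset\Lambda}\det T_Y$ and $\langle a_0\rangle_B=0$, Lemma 2(a) becomes
$$g(z)-m=\sum_{S\ne\emptyset}I_S(z,B).\tag{7}$$
This finite sum continues $g$ holomorphically to $\Omega$. By Stieltjes inversion,
$$\bar\rho_\Lambda-\rho_{SC}=-\pi^{-1}\operatorname{Im}(g-m)\qquad\text{on }\Omega\cap\mathbb R.$$
It remains to bound (7) and its derivatives.

## 3. The covariance

Let $C=(\mu-W^2\Delta)^{-1}$ and $\gamma=C_{00}$. The matrix $C$ has positive entries, and $B^{-1}=C^{-1}+i\nu$.

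The eigenvalues of $-W^2\Delta$ are at most $8W^2$ and are comparable to $W^2|k|^2/L^2$, for $k\in\mathbb Z^2\cap(-L/2,L/2]^2$. So at most $KL^2y/W^2$ of them lie in $(0,y]$. Hence, for every decreasing function $f\ge0$,
$$f(-W^2\Delta)_{00}\le\frac{f(0)}{L^2}+\frac K{W^2}\int_0^{8W^2}f(y)\,dy.\tag{8}$$
This gives the upper bounds in
$$(C^2)_{00}\le KW^{-2},\qquad cW^{-2}\ln W\le\gamma\le KW^{-2}\ln W.\tag{9}$$
The lower bound comes from the modes $L/W\le|k|\le L/2$, each of which contributes at least $cW^{-2}|k|^{-2}$.

Call a complex symmetric matrix $A$ *close to $B$* if $\|A-B\|\le W^{-10}$. Then $\|A^{-1}-B^{-1}\|\le KW^{-6}$, so $A$ is admissible. From $B^*B\le C^2$, $B-C=-i\nu BC$ and (9) we get
$$A_{jj}=\gamma+O(W^{-2}),\qquad\sum_k|A_{jk}|^2\le KW^{-2}.\tag{10}$$

Write $\|\nabla f\|_\square^2$ for the sum of $|f_j-f_k|^2$ over the edges of the rectangle $\square$.

**Lemma 3.**

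(a) *We have $|B_{jk}|\le8e^{-\operatorname{dist}(j,k)/(8W)}$.*

(b) *Let $X$ be a union of blocks and $P=\operatorname{Re}B_X^{-1}$. Then*
$$P^{-1}\le C_X,\qquad f^*Pf\ge\mu\|f\|^2+W^2\sum_{\square\subset X}\|\nabla f\|_\square^2.\tag{11}$$
*Let $\mathbf E$ be the expectation under which $a,b\in\mathbb R^X$ are independent centred Gaussians with covariance $P^{-1}$. If $A$ is close to $B$ and $F$ depends only on $\phi=(\phi_j)_{j\in X}$, then*
$$|\langle F\rangle_A|\le e^{K|X|/W^2}\,\mathbf E\big[e^{W^{-5}\|\phi\|^2}|F|\big].\tag{12}$$

*Proof.* First let $X$ be any nonempty set, and suppose that $B^{-1}\psi$ is supported in $X$. Put $\omega_j=e^{\operatorname{dist}(j,X)/(8W)}$ and $\chi=\omega-1$. Since $\chi$ vanishes on $X$, summation by parts gives
$$\begin{aligned}0&=\operatorname{Re}\,(\chi^2\psi)^*B^{-1}\psi\\&=\mu\|\chi\psi\|^2+W^2\sum_{j\sim k}\Big(|\chi_j\psi_j-\chi_k\psi_k|^2-(\chi_j-\chi_k)^2\operatorname{Re}\bar\psi_j\psi_k\Big).\end{aligned}$$
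On each edge, $W^2(\chi_j-\chi_k)^2\le\omega_j\omega_k/32$. Hence $\frac14\|\chi\psi\|^2\le\frac1{16}\|\omega\psi\|^2$. This gives the first inequality below, and the second follows from $\|\psi\|^2\le\|\omega\psi\|\|\omega^{-1}\psi\|$:
$$\|\omega\psi\|\le2\|\psi\|,\qquad\|\psi\|\le2\|\omega^{-1}\psi\|.\tag{13}$$
For (a), take $X=\{k\}$ and let $\psi$ be column $k$ of $B$, which has norm at most $4$.

For (b), write $B_X^{-1}=P+iQ$. With $\psi$ as in (3),
$$f^*Pf=\psi^*C^{-1}\psi,\qquad f^*Qf=\nu\|\psi\|^2 .$$
The minimum of $\psi^*C^{-1}\psi$ over all extensions $\psi$ of $f$ is $f^*C_X^{-1}f$, which proves the first part of (11). The second part follows by discarding the sites and edges that do not lie in a block of $X$.

By (13), the quotient $f^*Qf/f^*Pf$, which has constant sign, is at most $4|\nu|\,\|\omega^{-1}\psi\|^2/\psi^*C^{-1}\psi$ in modulus. The map $f\mapsto\psi$ is linear and injective. By the min–max principle, the eigenvalues $\lambda_k$ of $P^{-1}Q$ are therefore dominated in modulus by those of $4|\nu|C^{1/2}\omega^{-2}C^{1/2}$. Thus
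$$\sum_k\lambda_k^2\le K\operatorname{Tr}(\omega^{-2}C)^2\le K(C^2)_{00}\sum_j\omega_j^{-2}\le K|X|/W^2,$$
where the last step uses that blocks have sides at least $W$. It follows that
$$|\det B_X^{-1}|=\det P\,\prod_k(1+\lambda_k^2)^{1/2}\le e^{K|X|/W^2}\det P .$$

Finally, $\operatorname{Re}B=C(1+\nu^2C^2)^{-1}\ge cW^{-2}$, so $\|B_X^{-1}\|\le KW^2$. Hence $\|A_X^{-1}-B_X^{-1}\|\le KW^{-6}$ and $|\det A_X^{-1}|\le e^{KW^{-8}|X|}|\det B_X^{-1}|$. Taking the modulus of the density of $\langle\cdot\rangle_{A_X}$ gives (12). ∎

## 4. A small factor for each block

Throughout this section, $A$ is close to $B$. Put
$$\delta=W^{-1}(\ln W)^2,\qquad r=W(\ln W)^{-6}.$$
By (9),
$$r\delta^3=W^{-2},\qquad r\delta=o(1),\qquad r\delta\gamma\le W^{-2},\qquad\delta^2/\gamma\ge c(\ln W)^3.\tag{14}$$

**Lemma 4.** *Let $N_j(t)$ be the Euclidean norm of row $j$ of $1+tT$.*

(a) *If $|\phi_j|\le\delta$ and $t\in\mathbb C$ satisfies $|t|\le r$, then $N_j(t)\le e^{K/W^2}$.*

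(b) *There is an absolute constant $\kappa\in(0,\frac1{16}]$ such that, for $|\operatorname{Im}z|\le W^{-2}$, $t\in\{0,1\}$ and all $\phi_j$,*
$$N_j(t)\le\exp\Big(KW^{-2}+\tfrac\mu2|\phi_j|^2-\kappa a_j^2-W^{-2}b_j^2-\mu\gamma\,\mathbf 1_{\{|\phi_j|\ge\delta/2\}}\Big).$$

*Proof.* The row has entries $u\delta_{jk}+vA_{jk}$, where $u=1+t(p-1)$ and $v=tq$. We drop the index $j$. By (10),
$$N(t)^2\le|u|^2+2\gamma\operatorname{Re}(\bar uv)+KW^{-2}(|u|^2+|v|^2).\tag{15}$$
In case (a), (2) gives $|u-1|\le Kr\delta^3$ and $|v|\le Kr\delta$, so the claim follows from (14).

In case (b) with $t=0$, we have $N=1$. The exponent on the right is at least $\frac\mu4|\phi|^2-\mu\gamma\mathbf 1_{\{|\phi|\ge\delta/2\}}$, which is nonnegative.

Now let $t=1$. We have
$$|e^h|^2e^{-\mu|\phi|^2}=e^{-|\phi|^2-2\operatorname{Re}[m(a-ib)]}.$$
So, after multiplication by $e^{-\mu|\phi|^2+2\kappa a^2}$, the functions $|p|^2$, $\operatorname{Re}\bar pq$ and $|q|^2$ are $O(e^{-|\phi|^2/2})$, together with their first derivatives in $\phi$, $\operatorname{Re}z$ and $\operatorname{Im}z$. Let $f_0,f_1$ be the first two of these products, evaluated at the real energy $E=\operatorname{Re}z$. Then (15) gives, uniformly in $\phi$,
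$$N(1)^2\,e^{-\mu|\phi|^2+2\kappa a^2+2W^{-2}b^2}\le f_0+2\gamma f_1+KW^{-2}.\tag{16}$$

Put $\beta=\sqrt{4-E^2}$ and $\tau=b(b-\beta)$. Substituting $m=(E-i\beta)/2$ gives
$$f_0=e^{2\kappa a^2-U(a)}(1+\tau)e^{-\tau},\qquad U(a)=a^2+Ea+\ln(1-Ea+a^2).$$
Here $U(0)=0$ and
$$U'(a)=a\,\frac{2a^2-Ea+4-E^2}{a^2-Ea+1}.$$
The quadratic in the numerator has discriminant $9E^2-32<-1$. So the fraction is bounded below by a positive constant, and we can fix $\kappa$ with $U(a)\ge3\kappa a^2$. Also, $(1+\tau)e^{-\tau}\le e^{-c\min(\tau^2,|\tau|)}$ for $\tau\ge-1$. With $\phi_*=(0,\beta)$, it follows that
$$f_0(\phi)\le e^{-c\min(|\phi|,\,|\phi-\phi_*|)^2}.$$

The function $f_1$ is bounded and Lipschitz, and $f_1(0)=0$. At the second saddle point $\phi_*$ we have $f_0=1$ and $1-im\beta=m^2$, so $q/p=m^2-1$. Hence $f_1(\phi_*)=-\mu(E)=-\mu+O(W^{-2})$. By (14),
$$f_0+2\gamma f_1\le\begin{cases}1+KW^{-2}&\text{if }|\phi|<\delta/2,\\ 1-2\mu\gamma+KW^{-2}&\text{if }|\phi-\phi_*|<\delta/2,\\ e^{-c\delta^2}+K\gamma\le1-2\mu\gamma&\text{otherwise.}\end{cases}$$
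Insert this in (16) and use $1+x\le e^x$. ∎

Fix $S\ne\emptyset$, and let $X$ be the union of the blocks of $\bar S$. Split $I_S=I_S'+I_S''$, where $I_S'$ is the integral over the region $\max_{j\in X}|\phi_j|\le\delta$. Both parts are holomorphic in $(z,A)$.

**Proposition 5.** *With $\varepsilon=W^{-1}(\ln W)^K$,*
$$\begin{aligned}|I_S'(z,A)|&\le\delta\,\varepsilon^{|S|}&&\text{for }z\in\Omega,\\ |I_S''(z,A)|&\le W^{-cR^2}\varepsilon^{|S|}&&\text{for }z\in\Omega,\ |\operatorname{Im}z|\le W^{-2}.\end{aligned}$$

*Proof.* Given $\phi$, call a block of $\bar S$

* *small* if $|\phi_j|\le\delta$ at all its sites;
* *large* if it is not small and $|\phi_j|\ge\delta/2$ at all its sites;
* *mixed* otherwise.

Let $s$ be the number of small blocks in $S$.

*Step 1: Hadamard's inequality.* Let $t$ be the diagonal matrix equal to a variable $t_\square$ on each block $\square\in S$, and to $0$ elsewhere. Then
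$$\det(1+tT)=\sum_Y\det T_Y\prod_{j\in Y}t_j.$$
Taking the difference between $t_\square=1$ and $t_\square=0$ keeps exactly the sets $Y$ that meet $\square$. Doing so for every $\square\in S$ produces $D_S$.

For small blocks, use the Schwarz lemma in the form $|f(1)-f(0)|\le2r^{-1}\max_{|t|\le r}|f(t)|$. For the other blocks, use the triangle inequality. Hadamard's inequality then gives
$$|D_S|\le2^{|S|}r^{-s}\max_t\prod_{j\in X}N_j(t_j),\tag{17}$$
where $|t_j|\le r$ on small blocks and $t_j\in\{0,1\}$ on the others.

Since $|X|\le KR^2W^2|S|$, we have $e^{K|X|/W^2}\le(\ln W)^{K|S|}$. The bound on $I_S'$ now follows from (17), Lemma 4(a), (12) and $|a_0|\le\delta$.

For $I_S''$, fix one of the at most $3^{|S|+1}$ assignments of types. Let $Z\neq\emptyset$ be the union of the blocks that are not small, and let $Z'\subset Z$ be the union of the mixed blocks. Apply Lemma 4(a) on $X\setminus Z$ and Lemma 4(b) on $Z$. Bound $|a_0|$ by $1$ if $0\notin Z$, and by $Ke^{\kappa a_0^2/4}$ otherwise. By (12) and (17), this assignment contributes at most
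$$(\ln W)^{K|S|}\,r^{-s}\,e^{-\mu\gamma|Z\setminus Z'|}\;\mathbf E[e^V\mathbf 1_{\mathcal M}].\tag{18}$$
Here $\mathcal M$ is the event that all blocks in $Z'$ are mixed, and
$$V=\tfrac12\sum_{j\in Z}\big((\mu-\kappa)a_j^2+(\mu-W^{-2})b_j^2\big).$$
Write $\mathbf E[e^V\mathbf 1_{\mathcal M}]=\mathbf E[e^V]\,\widetilde{\mathbf P}(\mathcal M)$, where $\widetilde{\mathbf P}$ is the Gaussian measure tilted by $e^V$.

*Step 2: the normalization.* Let $0<u\le\mu-W^{-2}$. By (11) and the positivity of the entries of $C$,
$$\ln\mathbf E\,e^{\frac u2\sum_{j\in Z}a_j^2}\le-\tfrac12\ln\det(1-uC_Z)=\sum_{k\ge1}\frac{u^k}{2k}\operatorname{Tr}(C_Z)^k\le\frac{|Z|}2\sum_{k\ge1}\frac{u^k}k(C^k)_{00}.$$
The first term of the last sum is $u\gamma$. For the remaining terms, apply (8) to
$$f(y)=\sum_{k\ge2}\frac1k\Big(\frac u{y+\mu}\Big)^k,$$
which satisfies $f(0)\le\ln(\mu W^2)$ and $\int_0^\infty f\le\mu$. These terms total at most $K(RW)^{-2}\ln W+KW^{-2}$, which is $o(\gamma)$ as $W\to\infty$. Applying this to both $a$ and $b$ gives
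$$\mathbf E[e^V]\le e^{(\mu-\kappa/2+o(1))\gamma|Z|}.\tag{19}$$

*Step 3: mixed blocks are unlikely.* For $j,j'$ in a block $\square$,
$$|f_j-f_{j'}|^2\le K\ln W\,\|\nabla f\|_\square^2.\tag{20}$$
To see this, expand $f$ in the cosine eigenbasis of the Neumann Laplacian of $\square$. The normalized mode $k\in\mathbb Z_{\geq0}^2$ is bounded by $2|\square|^{-1/2}$ and has eigenvalue at least $c|k|^2/|\square|$. Cauchy–Schwarz gives (20), because $\sum_{0<|k|\le KRW}|k|^{-2}\le K\ln W$.

Suppose that $Z'$ consists of $M\ge1$ blocks. On $\mathcal M$, each of them contains sites $j,j'$ with $a_j-a_{j'}>\delta/3$ or $b_j-b_{j'}>\delta/3$. There are at most $W^{5M}$ ways to choose one difference in each block.

Under $\widetilde{\mathbf P}$, the fields $a,b$ are independent centred Gaussians. By (11), their inverse covariances dominate the form $W^2\sum_\square\|\nabla f\|_\square^2$. By (20) and Cauchy–Schwarz, the sum of the $M$ chosen differences therefore has variance at most $KMW^{-2}\ln W$. The Gaussian tail bound gives
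$$\widetilde{\mathbf P}(\mathcal M)\le W^{5M}e^{-cM(\ln W)^3}\le e^{-\mu\gamma|Z'|},\tag{21}$$
since $\gamma|Z'|\le KMR^2\ln W$. This bound is trivial when $M=0$.

*Step 4: conclusion.* By (19) and (21), the quantity (18) is at most
$$(\ln W)^{K|S|}\,r^{-s}\,e^{-\kappa\gamma|Z|/4}.$$
By the lower bound in (9), each block of $Z$ supplies a factor $e^{-\kappa\gamma|\square|/4}\le W^{-2cR^2}\le r^{-1}W^{-cR^2}$. There are at least $\max(1,|S|-s)$ such blocks. Summing over the assignments proves the bound on $I_S''$. ∎

## 5. Summation and proof of Theorem A

Let $\ell=W(\ln W)^2$. Give each pair of blocks the length
$$d(\square,\square')=\lfloor\operatorname{dist}(\square,\square')/\ell\rfloor .$$
Let $\theta(S)$ be the least total length of a spanning tree on $\bar S$. For $\zeta\in\mathbb C$ with $|\zeta|\le e$, define
$$B(\zeta)_{jk}=\zeta^{d(\square,\square')}B_{jk}\qquad(j\in\square,\ k\in\square'),$$
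where $\zeta^0=1$. Only entries with $\operatorname{dist}(j,k)\ge\ell$ are changed. By Lemma 3(a),
$$\|B(\zeta)-B\|\le K\sum_{x\ge\ell}x\,e^{x/\ell-x/(8W)}\le W^{-10}.$$
So $B(\zeta)$ is close to $B$, and Proposition 5 applies to it.

**Lemma 6.** *The function $\zeta\mapsto I_S(z,B(\zeta))$ vanishes to order at least $\theta(S)$ at $\zeta=0$.*

*Proof.* For each unordered pair $l$ of blocks with $d(l)\ge1$, replace $\zeta^{d(l)}$ by an independent variable $\sigma_l$ in the unit disc. The resulting matrix $A$ is still close to $B$. Since $I_S$ depends only on $A_X$, it is a convergent power series in the variables $\sigma_l$ with $l\subset\bar S$.

Consider a monomial whose pairs, together with the pairs of length zero, do not connect $\bar S$. Set all variables absent from this monomial equal to zero. This does not change its coefficient. Now $A_X=A_{X_1}\oplus A_{X_2}$, where $0\in X_1$ and $X_2$ is a nonempty union of blocks of $S$. Every set $Y$ in the sum defining $D_S$ meets $X_2$. By Lemma 2(b),
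$$\langle a_0\det T_Y\rangle_A=\langle a_0\det T_{Y\cap X_1}\rangle_A\,\langle\det T_{Y\cap X_2}\rangle_A=0.$$
So the coefficient vanishes.

Every surviving monomial therefore contains all the pairs of positive length in some spanning tree. After the substitution $\sigma_l=\zeta^{d(l)}$, its degree is at least $\theta(S)$. ∎

Fix $|E|\le1.8$, and let $\Phi(\zeta)$ be the $n$-th derivative at $E$ of $z\mapsto I_S(z,B(\zeta))$. Here $B$ also depends holomorphically on $z$. Apply Cauchy's estimate to $I_S'$ on a circle of fixed radius, and to $I_S''$ on a circle of radius $W^{-2}$. Proposition 5 gives
$$|\Phi(\zeta)|\le n!\,\big(K^n\delta+W^{2n-cR^2}\big)\varepsilon^{|S|}\qquad(|\zeta|\le e).$$
By Lemma 6 and the Schwarz lemma,
$$|\Phi(1)|\le n!\,\big(K^n\delta+W^{2n-cR^2}\big)\varepsilon^{|S|}e^{-\theta(S)}.\tag{22}$$

Put $\Theta=\max_\square\sum_{\square'}e^{-d(\square,\square')}$, so that $1\le\Theta\le K(\ln W)^4$. Bound $e^{-\theta(S)}$ by the sum of $\prod_le^{-d(l)}$ over all spanning trees, and sum over the positions of the vertices from the leaves towards $\square_0$. By Cayley's formula, the sets $\bar S\ni\square_0$ with $k+1$ elements have total weight at most
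$$\frac{(k+1)^{k-1}}{k!}\,\Theta^k\le(e\Theta)^k.$$
As $S$ may or may not contain $\square_0$,
$$\sum_{|S|=k}e^{-\theta(S)}\le2(e\Theta)^k.\tag{23}$$

Since $e\Theta\varepsilon\le W^{-1}(\ln W)^K\le\frac14$, the sum of (22) over $S$ is bounded by a geometric series. By (7),
$$|\partial_E^n(g-m)(E)|\le n!\,\Big(K^nW^{-2}(\ln W)^K+W^{2n-c\ln\ln W}\Big).$$
For each $n$, the supremum of $W^{2n+4-c\ln\ln W}$ over $W\ge W_0$ is finite. Also, any fixed power of $\ln W$ is at most $e^{(\ln W)^\alpha}$ for $W\ge W_0(\alpha)$. This proves Theorem A. ∎

## 6. The exponent 4 and proof of Theorem 1

It suffices to show that, for $z\in\Omega$ and $A$ close to $B$,
$$|I_S'(z,A)|\le W^{-4}(\ln W)^K\qquad\text{when }|S|\le2.\tag{24}$$
Indeed, for these $S$ we can then use (24) in place of $\delta\varepsilon^{|S|}$ in (22), and (23) costs only a power of $\ln W$. The terms with $|S|\ge3$ already satisfy $\delta\sum_{k\ge3}(e\Theta\varepsilon)^k\le W^{-4}(\ln W)^K$. This gives (1).

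To prove (24), let $\max_{j\in X}|\phi_j|\le\delta$. For complex $\lambda$ with $|\lambda|\le r$, define $D_S(\lambda)$ as before, with $T$ replaced on $X$ by
$$T(\lambda)=\lambda^{-2}\big(p(\lambda\phi)-1\big)+q(\lambda\phi)A .$$
By (2) and (14), $T(\lambda)$ is holomorphic in $\lambda$ and $T(0)=0$. The rows of $1+T(\lambda)$ again satisfy (15), with $|u-1|\le Kr\delta^3$ and $|v|\le Kr\delta$.

Since $D_S(\lambda)$ is an alternating sum of at most four principal minors of $1+T(\lambda)$, Hadamard's inequality gives $|D_S(\lambda)|\le(\ln W)^K$. Let $D^{(k)}$ be its Taylor coefficients. By Cauchy's estimates,
$$D_S=D_S(1)=D^{(1)}+D^{(2)}+O\big(r^{-3}(\ln W)^K\big).$$
By (12) and $|a_0|\le\delta$, the remainder contributes at most $W^{-4}(\ln W)^K$ to $I_S'$.

The matrix $T(\lambda)$ is invariant under $(\lambda,\phi)\mapsto(-\lambda,-\phi)$. So $D^{(2)}$ is even in $\phi$, and $a_0D^{(2)}$ integrates to zero over our symmetric region.

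Only one-point sets $Y$ contribute to $D^{(1)}$. Hence $D^{(1)}=0$ if $|S|=2$. If $S=\{\square\}$, then (2) gives
$$D^{(1)}=m^3\sum_{j\in\square}\Big(\tfrac13(a_j^3+ib_j^3)-(a_j+ib_j)A_{jj}\Big).$$
By Wick's formula,
$$\langle a_0D^{(1)}\rangle_A=m^3\sum_{j\in\square}(A_{0j}A_{jj}-A_{0j}A_{jj})=0.$$
The integral of $a_0D^{(1)}$ over our region is therefore minus its integral over the complement. Under $\mathbf E$, each $a_j$ and $b_j$ has variance at most $\gamma$, by (11), and $|X|\le W^3$. So (12), Cauchy–Schwarz and a union bound show that this integral is at most
$$W^Ke^{-c\delta^2/\gamma}\le W^Ke^{-c(\ln W)^3}\le W^{-4}$$
in modulus. This proves (24), and with it Theorem 1. ∎
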